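\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\conv{\operatorname{conv}}
\def\gp{\operatorname{gp}}
\def\e{\mathbf{e}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Unimodular covers and ellipsoids by vertex exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gubeladze's theorem on unimodular covers near the boundary of a lattice 3-polytope and on lattice points in ellipsoids. The proof also gives sharp dimension bounds: (1) for $d\le4$, the lattice points of an ellipsoid in $\RR^d$ always span a polytope with a unimodular cover, and (2) for $d\ge5$, this polytope can be non-normal even when its lattice points affinely generate $\ZZ^d$. The case $d=5$ answers a question of Gubeladze.
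\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $P\subset\RR^d$ be a \emph{lattice polytope}, that is, the convex hull of finitely many points of $\ZZ^d$. One calls $P$ \emph{normal} if, for each integer $c\ge1$, every lattice point of $cP$ is a sum of $c$ lattice points of $P$. The group generated by the differences of the lattice points of $P$ is denoted by $\gp(P)$.

Normality lies between two other properties, both recalled in Section \ref{prelim}: a polytope with a unimodular cover is normal, and a normal polytope is very ample. Neither implication can be reversed in general; see \cite{Unico} and \cite[Chapter 2]{Kripo}.

For an ellipsoid $E\subset\RR^d$, with arbitrary center and axes, put $P(E)=\conv(E\cap\ZZ^d)$. Bruns, Gubeladze, and Micha{\l}ek proved that $P(E)$ is normal when $d=3$, and asked about larger $d$ \cite[Theorem 6.5(c), Question 7.2(b)]{Jumps}. Gubeladze \cite{Gub} then obtained the theorem below, with $d=3$ in part (b) and $d\ge6$ in part (c).

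\medskip\noindent{\bf Theorem.} {\itshape
\begin{enumerate}[\rm(a)]
\item A lattice polytope $P\subset\RR^3$ is very ample if and only if the union of the unimodular simplices in $P$ is a neighborhood of $\partial P$ in $P$.
\item If $d\le4$, then $P(E)$ has a unimodular cover for every ellipsoid $E\subset\RR^d$.
\item If $d\ge5$, then there is an ellipsoid $E\subset\RR^d$ for which $P(E)$ is not normal and $\gp(P(E))=\ZZ^d$.
\end{enumerate}}

\medskip
To our knowledge, the cases $d=4$ of (b) and $d=5$ of (c) are new. The latter was left open in \cite[Remark 4.3]{Gub}.

In \cite{Gub}, part (a) rests on Seb\H{o}'s triangulation theorem for 3-dimensional cones \cite{Sebo}. Part (b) rests on (a), on the normality theorem of \cite{Jumps}, and on a procedure that removes the lattice points of an ellipsoid one at a time. The same procedure enters (c), where even and odd dimensions are treated separately.

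Here none of these results is assumed, and the three parts are independent of one another. For (b) we take a lattice simplex of least volume containing a given point. If it is not unimodular, a one-line identity produces a lattice point of $E$ that can replace a vertex and lower the volume. The same exchange step proves (a). For (c) with $d\ge6$, we cut a familiar non-normal $0/1$-polytope out of the unit cube by one quadratic inequality.

Lowering the volume by exchanging a vertex is the method by which Codenotti and Santos \cite{Covers} covered 3-dimensional parallelepipeds. They find the new vertex through White's classification of empty tetrahedra, which we do not need. Other borrowed ideas are credited where they occur.

\subsection{Preliminaries}\label{prelim}
We write $\RR_+$ for the non-negative reals and $\e_1,\ldots,\e_d$ for the standard basis. For a set $X$ of vectors, $\RR X$, $\RR_+X$, and $\ZZ X$ are the subspace, the convex cone, and the group generated by $X$. Interiors and boundaries of polytopes are taken in their affine hulls.

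A lattice simplex is \emph{unimodular} if its edge vectors at a vertex extend to a basis of $\ZZ^d$. A \emph{unimodular cover} of $P$ is a family of unimodular simplices with union $P$. Lattice polytopes of dimension at most 2 have unimodular triangulations \cite[Corollary 2.54]{Kripo}. A lattice polytope $P$ is \emph{very ample} if, for each vertex $v$, the monoid $\RR_+(P-v)\cap\ZZ^d$ is generated by the lattice points of $P-v$.

Ellipsoids are solid. Thus an \emph{ellipsoid} is a set $E=\{x\in\RR^d\mid\|x-c\|\le1\}$, where the norm comes from some inner product. Equivalently, it is a set $\{f\le0\}$ with nonempty interior, where $f$ is a quadratic polynomial with positive definite quadratic part. By convexity, $E$ and $P(E)$ have the same lattice points.

Let $L$ be a lattice of rank $n$. A \emph{frame} is a linearly independent set $B=\{b_1,\ldots,b_n\}\subset L$, and its \emph{multiplicity} is $\mu(B)=[L:\ZZ B]$. The \emph{height} $h_B$ is the linear form on $\RR L$ with $h_B(b_i)=1$ for all $i$. Its values on $L$ lie in $\frac1{\mu(B)}\ZZ$.

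A \emph{box point} of $B$ is a nonzero point $w=\sum w_ib_i\in L$ with $0\le w_i<1$ for all $i$. The box points represent the nonzero classes of $L/\ZZ B$, so they exist exactly when $\mu(B)>1$. If $w$ is a box point, then so is $w^*=\sum_{w_i>0}(1-w_i)b_i$, and
\begin{equation}\label{pair}
h_B(w)+h_B(w^*)\le n.
\end{equation}

The exchange step is the pivot of the simplex method.

\begin{lemma}\label{exchange}
Let $B$ be a frame and $y\in\RR_+B$. Suppose that $w=\sum w_ib_i\in L$ has all $w_i<1$ and some $w_i>0$. Then replacing a suitable element of $B$ by $w$ gives a frame $B'$ with $y\in\RR_+B'$ and $\mu(B')<\mu(B)$.
\end{lemma}

\begin{proof}
Write $y=\sum y_ib_i$. Among the indices with $w_j>0$, choose one that minimizes $t=y_j/w_j$, and replace $b_j$ by $w$. Then $y=tw+\sum_{i\ne j}(y_i-tw_i)b_i$ has non-negative coefficients, and $\mu(B')=w_j\,\mu(B)$.
\end{proof}

\section{Covering a neighborhood of the boundary}

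The next lemma is the covering form of Seb\H{o}'s theorem. The plan of its proof, to start at the bottom of the cone and subdivide at a lowest box point, is classical; compare \cite{Sebo} and \cite[Theorem 2.78]{Kripo}. Since we need only a cover, a single minimal choice suffices.

\begin{lemma}\label{cone}
Let $L$ be a lattice of rank $n\le3$, and let $C\subset\RR L$ be a pointed $n$-dimensional rational cone. Suppose that a finite set $A\subset L\setminus\{0\}$ generates the monoid $C\cap L$. Then $C$ is the union of the cones $\RR_+B$, where $B\subset A$ is a basis of $L$.
\end{lemma}

\begin{proof}
Fix $y\in C$. Call a frame $B$ \emph{good} if $y\in\RR_+B$ and every nonzero $x\in\RR_+B\cap L$ with $h_B(x)<2$ belongs to $A$. A good frame is contained in $A$.

Good frames exist. Indeed, maximize $\sum_{a\in A}\lambda_a$ subject to $\lambda_a\ge0$ and $\sum\lambda_aa=y$. This linear program is feasible, and it is bounded because $C$ is pointed. An optimal basis is a frame $B\subset A$ with $y\in\RR_+B$ and $h_B\ge1$ on $A$. It is good, because a sum of two or more elements of $A$ has height at least 2.

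Take a good frame $B$ of least multiplicity $\mu$, put $h=h_B$, and suppose $\mu>1$. Let $w$ be a box point of least height. By \eqref{pair} we have $h(w)\le3/2$, so $w\in A$. Moreover,
\begin{equation}\label{lowest}
h(w)>1\quad\Longrightarrow\quad h(w)=1+1/\mu.
\end{equation}
For if $h(w)>1$, then by \eqref{pair} all box points have height strictly between 1 and 2. Hence $h$ induces an injection $L/\ZZ B\to\frac1\mu\ZZ/\ZZ$. Both groups have order $\mu$, so the height $1+1/\mu$ occurs.

Apply Lemma \ref{exchange} to $w$. The resulting frame $B'$ has multiplicity $\mu'<\mu$, and $y\in\RR_+B'\subset\RR_+B$. Put $h'=h_{B'}$. As $B$ is good and $B'$ is not, there is $x\in\RR_+B'\cap L$ with $h'(x)<2\le h(x)$. Let $\gamma$ be the coefficient of $w$ when $x$ is expanded in $B'$. Then
$$
0\le\gamma\le h'(x)\le2-1/\mu',\qquad \gamma\,(h(w)-1)=h(x)-h'(x)\ge1/\mu'.
$$
By \eqref{lowest}, $h(w)-1=1/\mu$, and therefore $1<\gamma<2$. Consequently $x-w$ is a nonzero lattice point of $\RR_+B'\subset\RR_+B$, with
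$$
h(x-w)=h'(x)-1+\frac{\gamma-1}\mu<1-\frac1{\mu'}+\frac1\mu<1.
$$
So $x-w$ is a box point of $B$ lower than $w$. This contradiction shows that $\mu=1$.
\end{proof}

As in \cite[Lemma 2.2]{Gub}, we cover the vicinity of a face by joining simplices in the face to simplices transversal to it. We obtain the transversal ones by projecting along the face.

\begin{proof}[Proof of Theorem (a)]
Let $P$ be very ample and $x\in\partial P$. Let $F$ be the face with $x$ in its interior, and translate $P$ so that $0$ is a vertex of $F$. Put $\Lambda=\RR P\cap\ZZ^3$ and let $\pi:\RR P\to\RR P/\RR F$ be the projection. The lattice $L=\pi(\Lambda)$ has rank at most 3. The cone $C=\pi(\RR_+P)$ is pointed because $F$ is a face.

The monoid $C\cap L$ is generated by $\pi(P\cap\ZZ^3)$. To see this, lift an element of $C\cap L$ to a point of $\Lambda\cap(\RR_+P+\RR F)$. Adding a large integer multiple of the sum of the vertices of $F$ moves the lift into $\RR_+P$. There it is a sum of lattice points of $P$, by very ampleness.

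By Lemma \ref{cone}, $C$ is covered by cones $\RR_+\pi(\sigma)$, where each $\sigma\subset P\cap\ZZ^3$ is mapped bijectively onto a basis of $L$. Put $Q_\sigma=\conv(F\cup\sigma)\subset P$. Since $x$ is interior to $F$,
$$
\RR_+(Q_\sigma-x)=\RR F+\RR_+\sigma,\qquad\RR_+(P-x)=\RR F+\RR_+P=\pi^{-1}(C).
$$
Thus the tangent cones of the finitely many $Q_\sigma$ at $x$ cover that of $P$. Hence the $Q_\sigma$ cover a neighborhood of $x$ in $P$.

Finally, $\dim F\le2$, so $F$ is a union of unimodular simplices $\tau$ of dimension $\dim F$, and $Q_\sigma$ is the union of the simplices $\conv(\tau\cup\sigma)$. These are unimodular: at a vertex of $\tau$, the edge vectors within $\tau$ form a basis of $\Lambda\cap\ker\pi$, and the remaining ones project to a basis of $L$.

Conversely, suppose the unimodular simplices in $P$ cover a neighborhood of $\partial P$. Let $v$ be a vertex of $P$ and $z\in\RR_+(P-v)\cap\ZZ^3$. There are only finitely many of these simplices, so one of them contains $v+\epsilon z$ for arbitrarily small $\epsilon>0$. It then has $v$ as a vertex, and $z$ is a non-negative combination of its edge vectors at $v$. The coefficients are integers by unimodularity, and the edge vectors lie in $P-v$.
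\end{proof}

\section{Ellipsoids in dimensions up to four}

The idea behind \cite[Theorem 6.5]{Jumps} is that a lattice point of $2P(E)$ is a sum of two lattice points of $E$. We need to choose one summand among the vertices of a given simplex, and an averaging identity allows this.

\begin{lemma}\label{reflect}
Let $p_1,\ldots,p_n$ be points of an ellipsoid $E$, and let $z=\sum w_ip_i$ with $w_i\ge0$ and $\sum w_i=2$. Then $z-p_k\in E$ for some $k$.
\end{lemma}

\begin{proof}
Write $E=\{x\mid\|x-c\|\le1\}$. Put $a_i=p_i-c$ and $a=\sum w_ia_i$, so that $z-p_i-c=a-a_i$. Then
$$
\sum w_i\|a-a_i\|^2=2\|a\|^2-2\langle a,a\rangle+\sum w_i\|a_i\|^2=\sum w_i\|a_i\|^2\le\sum w_i.
$$
Hence $\|a-a_k\|\le1$ for some $k$.
\end{proof}

\begin{proof}[Proof of Theorem (b)]
Let $P=P(E)$ and $y\in P$. We work in the lattice $L=\ZZ^{d+1}\cap\RR(P\times\{1\})$, of rank $n=\dim P+1\le5$. Consider the frames
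$$
B=\{(p_1,1),\ldots,(p_n,1)\}\quad\text{with}\quad p_i\in E\cap\ZZ^d,\quad(y,1)\in\RR_+B.
$$
Any triangulation of $P$ by its vertices provides one. Choose $B$ of least multiplicity. It suffices to prove $\mu(B)=1$, for then $\conv(p_1,\ldots,p_n)$ is a unimodular simplex in $P$ containing $y$.

Suppose $\mu(B)>1$. The height $h_B$ is the last coordinate, so it is integral on $L$. Since $n\le5$, inequality \eqref{pair} gives a box point $w=\sum w_i(p_i,1)$ of height 1 or 2.
\begin{itemize}
\item If $w=(z,1)$, put $u=z$. This is a convex combination of the $p_i$, so $u\in E$.
\item If $w=(z,2)$, put $u=z-p_k\in E$, with $k$ from Lemma \ref{reflect}.
\end{itemize}
In both cases $u\in E\cap\ZZ^d$. The coefficients of $(u,1)$ in $B$ are the $w_i$, with $w_k$ lowered by 1 in the second case. They are all less than 1 and have sum 1. Lemma \ref{exchange}, applied to $(u,1)$, contradicts the choice of $B$.
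\end{proof}

\section{Ellipsoids in higher dimensions}

\subsection{Proof of Theorem (c) for $d\ge6$}
Two disjoint triangles have no perfect matching, although they have a fractional one. This is the standard obstruction to the normality of edge polytopes \cite{OH,SVV}, and we only have to realize it in an ellipsoid.

For $\xi\in\RR^d$ put $s=\xi_1+\xi_2+\xi_3$, $t=\xi_4+\xi_5+\xi_6$, and
$$
g=\sum_{i=1}^d\xi_i(\xi_i-1),\qquad\phi=(s+t)^2+st-4.
$$
The function $g$ vanishes on $\{0,1\}^d$ and is at least 2 at all other lattice points. The ratio $\phi/g$ is bounded on $\{g\ge2\}$. So, for small $\epsilon>0$, the polynomial $g+\epsilon\phi$ is positive on $\{g\ge2\}$, is negative at $0$, and has positive definite quadratic part. Thus $E=\{g+\epsilon\phi\le0\}$ is an ellipsoid. Its lattice points are the $\xi\in\{0,1\}^d$ with $\phi\le0$, that is, with
$$
s+t\le1\qquad\text{or}\qquad(s,t)\in\{(2,0),(0,2)\}.
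$$
They include $0,\e_1,\ldots,\e_d$, so $\gp(P(E))=\ZZ^d$.

They also include the six points $\e_i+\e_j$, where $i<j$ lie both in $\{1,2,3\}$ or both in $\{4,5,6\}$. Half the sum of these points is $z=\e_1+\cdots+\e_6$, so $z\in3P(E)$. If $z$ were a sum of three lattice points of $E$, each summand would have $s+t=2$, and hence even $s$. But $s=3$ at $z$. So $P(E)$ is not normal.\qed

\subsection{Proof of Theorem (c) for $d=5$}
In coordinates $(x,y,z,s,t)$, let $E\subset\RR^5$ be the ellipsoid
\begin{multline*}
3(2x-z-1+t)^2+3(2y-z-1+s)^2+(z-2+2s+2t)^2\\
+6(s+t)^2+5s(s-1)+5t(t-1)\le9.
\end{multline*}
At a lattice point all six terms are non-negative. The last three show that the lattice points of $E$ lie in the layers $(s,t)=(1,0),(0,1),(0,0)$.

In the layer $(1,0)$ the inequality reads $3(2x-z-1)^2+3(2y-z)^2+z^2\le3$. One of the two expressions in parentheses is odd, which forces $z=0$. By symmetry, $z=0$ in the layer $(0,1)$ as well. In the layer $(0,0)$ the inequality reads
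$$
3(2x-z-1)^2+3(2y-z-1)^2+(z-2)^2\le9.
$$
Here $z\ne0$, since $z=0$ makes the left side at least $3+3+4$. It follows that $q=(1,1,0,1,1)$ is not a sum of three lattice points of $E$: there would be one summand in each layer, and exactly one would have $z\ne0$.

On the other hand, $E$ contains the six points
$$
\e_4,\quad\e_4+\e_1,\qquad\e_5,\quad\e_5+\e_2,\qquad-\e_3,\quad\e_1+\e_2+\e_3.
$$
Half their sum is $q$, so $q\in3P(E)$ and $P(E)$ is not normal. The point $\e_1+\e_2+2\e_3$ also lies in $E$. Taking differences of these seven points gives first $\e_1,\e_2,\e_3$ and then $\e_4,\e_5$. Hence $\gp(P(E))=\ZZ^5$.\qed

\begin{remark}
In each construction, the six points span a 5-simplex of multiplicity 2 whose only box point has height 3. This is the first case in which \eqref{pair} fails to supply a box point of height at most 2. That the vertices of a 5-simplex of multiplicity 2 can be the only lattice points of an ellipsoid goes back to a construction of Voronoi; see \cite[Remark 4.3]{Gub}. The ellipsoid above contains enough further points to generate $\ZZ^5$, but none that would decompose $q$.
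\end{remark}

\end{document}
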